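\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\title{A central limit theorem for minimal $H$-factors and covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give the edges of $K_n$ independent uniform or exponential weights, and let $F_H$ be the weight of the lightest $H$-factor. What is the limit law of $F_H$?

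We prove that it is Gaussian for every strictly balanced $H$, and that the variance is $(\sigma^2+o(1))n^{1-2/d}$, where $d$ is the $1$-density of $H$ and $\sigma>0$. The same holds for partial factors, for covers and for hypergraphs. We also obtain a central limit theorem for the random axial assignment problem in every dimension. In dimension three and higher that problem is predicted to be glassy, and our proof uses neither decay of correlations nor a formula for the optimum.
\end{abstract}

\section{Introduction}

\subsection{Fluctuations in minimum weight problems}
Put independent random weights on the edges of a complete graph, and look for the lightest spanning subgraph of some prescribed kind. One would like to know both the typical weight and the law of its fluctuations. For spanning trees the weight tends to $\zeta(3)$~\cite{Frieze} and is asymptotically normal~\cite{JansonMST}. For perfect matchings of $K_{n,n}$ the limit is $\zeta(2)$~\cite{Aldous} and the variance was found by W\"astlund~\cite{Wastlund}, but asymptotic normality was proved only recently, by Mordant~\cite{Mordant}. Both central limit theorems rest on structure that also makes the problem easy to solve: the greedy algorithm in one case, and linear programming duality in the other.

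No such structure is available for $H$-factors, that is, for partitions of the vertex set into copies of a fixed graph $H$. The minimum weight $F_H$ of an $H$-factor was first studied by Federico and Danielsson~\cite{FD}, see also~\cite{Danielsson}. For $H$ with a cycle, they proved that the median $M$ of $F_H$ has order $n^{1-1/d^*}$, where $d^*$ is the largest $1$-density of a subgraph, and that $|F_H-M|=O_{\Pr}(M^{3/4})$. We find the limit law for all strictly balanced $H$, a class that includes every clique and every cycle.

\begin{theorem}\label{thm:intro}
Let $H$ be a strictly balanced graph with $1$-density $d$, and give $K_n$ i.i.d.\ $U(0,1)$ or $\Exp(1)$ edge weights. There is a $\sigma_H\in(0,\infty)$ such that, as $n\to\infty$ through multiples of $v_H$,
\[
\frac{F_H-\E F_H}{n^{1/2-1/d}}\longrightarrow N(0,\sigma_H^2)\quad\text{in distribution.}
\]
\end{theorem}

For example, the lightest triangle factor has weight of order $n^{1/3}$. The bound in \cite{FD} confines it to a window of width $n^{1/4}$, while Theorem~\ref{thm:intro} says that it is Gaussian on the scale $n^{-1/6}$. Our full results are Theorems~\ref{thm:factor}--\ref{thm:assign}. They also treat partial factors, covers, hypergraphs and the multi-dimensional assignment problem.

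\subsection{Proof strategy}
We expand the optimal weight in its Hoeffding decomposition, as in Janson's work on graph statistics~\cite{JansonMem}. The terms of high order carry little variance. Among the others, those indexed by connected graphs add up to weighted subgraph counts, which are asymptotically normal. The obstacle is the terms indexed by disconnected graphs. These would survive if two macroscopically different kinds of factor competed for the optimum, since the minimum of two Gaussians is in general not Gaussian. We show that they vanish as soon as the local statistics of the optimal factor converge to constants.

Proving this convergence is the main step. A local statistic is the derivative of the optimum with respect to a local perturbation of the weights. As a minimum of linear functions, the optimum is \emph{concave} in the perturbation. To first order, however, moving the weights is the same as changing the frequencies of certain small weighted configurations, and we prove that the limiting optimum is \emph{convex} in those frequencies. This leaves no room for a corner. A similar pair of opposite bounds gives the differentiability of the Parisi formula~\cite{Panchenko}. The convexity comes from the interpolation method~\cite{GT,BGT}, in the form used for prescribed degrees~\cite{Montanari,Salez}, with the vertices of $K_n$ in the role of constraints. It works because a new vertex can be given to only one of the copies of $H$ that need it, so its value is a maximum.

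Both steps require much stronger tail bounds than the patching argument of \cite{FD} gives. Suppose that we raise all weights at one vertex by $s$, and fill the gap $(0,s]$ with new random weights. The law of the weights is unchanged, and the optimum rises by $O(s)$. Yet the new optimal factor typically uses only new weights at that vertex, so the vertex has in effect been exchanged for an independent one. Combined with a variant of Walkup's red-green split~\cite{Walkup,FD}, this shows that a few extra vertices can be absorbed cheaply, except with very small probability. Exchanges of vertices are used for a related purpose in~\cite{JKV}.

\subsection{Structure of the paper}
Section~\ref{sec:defs} sets up notation. Section~\ref{sec:results} states the results and a conjecture, and compares them with earlier work. The proofs for factors and covers are in Section~\ref{sec:proofs}: tail bounds in Sections~\ref{sec:prelim} and~\ref{sec:tails}, convexity in Section~\ref{sec:merge}, local statistics in Section~\ref{sec:local}, and normality in Sections~\ref{sec:normal} and~\ref{sec:finish}. Section~\ref{sec:assign} treats the assignment problem.

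\section{Definitions and notation}\label{sec:defs}

\subsection{Notation}
Fix $r\ge2$. From now on `graph' means $r$-uniform hypergraph, and $K_n$ is the complete one on $[n]$. The reader may prefer to take $r=2$. A graph $J$ has vertex set $V(J)$ of size $v_J$, edge set $E(J)$ of size $e_J$, and $\aut(J)$ automorphisms. We identify a set of edges with the graph it spans. The $L^2$ norm of a random variable is written $\|\cdot\|$. Implicit constants may depend on any parameter that has been fixed, and $n$ is always large and divisible by $v_H$.

\subsection{Density, clusters and $H$-trees}
Throughout, $H$ is a fixed graph with $k$ vertices and $q\ge1$ edges, and $d:=q/(k-1)$ is its $1$-density. Unless stated otherwise, a \emph{copy} is a copy of $H$. We assume that $H$ is \emph{strictly balanced}, meaning that $e_J/(v_J-1)<d$ for every proper subgraph $J$ with $v_J\ge2$. A single edge has this property. Put
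\[
\beta(J):=v_J-e_J/d,\qquad\text{so that}\qquad \beta(J\cup J')=\beta(J)+\beta(J')-\beta(J\cap J').
\]
Then $\beta(H)=1$, and there is a $\delta>0$ such that $\beta(J)\ge1+\delta$ for all proper subgraphs $J$ of $H$ with $v_J\ge2$. In particular $H$ is connected.

A \emph{cluster} is a connected union of copies. An \emph{$H$-tree} is a cluster that can be built from one copy by repeatedly attaching a new copy at exactly one vertex. These copies are its \emph{blocks}.

\begin{lemma}\label{lem:beta}
Every $H$-tree has $\beta=1$, and every other cluster has $\beta\le1-\delta$. In an $H$-tree, every nonempty subgraph has $\beta\ge1$, and the only copies are the blocks.
\end{lemma}
\begin{proof}
Build a cluster one copy at a time, keeping it connected and skipping copies that add nothing. A copy attached at exactly one vertex leaves $\beta$ unchanged, and any other lowers it by at least $\delta$.

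For the second sentence use induction. Write an $H$-tree as $T'\cup K$, with $K$ the last block. A subgraph $J$ that lies in neither $T'$ nor $K$ splits into two nonempty parts with at most one common vertex, so $\beta(J)\ge1+1-1$. If $J$ were a copy, then either the parts are disjoint and $\beta(J)\ge2$, or both are proper subgraphs of $J$ with at least two vertices and $\beta(J)\ge1+2\delta$. Neither is possible.
\end{proof}

\subsection{Edge weights}
In the proofs we multiply all weights by $\kappa:=n^{1/d}$. The rescaled weights are $X_e=\psi(\xi_e)$, where the $\xi_e$ are independent exponentials with mean $\kappa$. Here $\psi(x)=x$ in the exponential case and $\psi(x)=\kappa(1-\e^{-x/\kappa})$ in the uniform case. In both cases $\psi$ is increasing and $1$-Lipschitz, $\psi(x)\le x$, and $\psi(x)\ge x/2$ on $[0,\kappa]$. The density of $X_e$ is at most $1/\kappa$, and it is $(1+o(1))/\kappa$ at points $x=o(\kappa)$.

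For $R\ge1$, a subgraph is \emph{$R$-light} if $X_e\le R$ on all its edges. Clearly
\begin{equation}\label{eq:count}
\E\,\#\{\text{$R$-light subgraphs isomorphic to }J\}\le R^{e_J}n^{\beta(J)}.
\end{equation}
Let $C\subseteq K_n$ have bounded size and let $f\in E(C)$. If a copy $K\not\subseteq C$ contains $f$, then $\beta(K\cap C)\ge1+\delta$. Hence
\begin{equation}\label{eq:overlap}
\sum_{K\ni f,\ K\not\subseteq C}(R/\kappa)^{|E(K)\setminus E(C)|}=O(R^qn^{-\delta}).
\end{equation}

\subsection{Minimum weight factors and covers}
We consider two problems side by side. In the \emph{factor problem} a \emph{solution} is a set $Q$ of vertex-disjoint copies in $K_n$. In the \emph{cover problem} it is any set of copies. Write $U_Q$ for the number of vertices in no member of $Q$, and put
\[
W_K:=\sum_{e\in E(K)}X_e,\qquad W_Q:=\sum_{K\in Q}W_K.
\]
Following \cite{FD}, $F_H(\alpha n,n)$ is the least value of $W_Q/\kappa$ in the factor problem subject to $U_Q\le\alpha n$, and $F_H=F_H(0,n)$. Likewise $C_H$ is the least value of $W_Q/\kappa$ in the cover problem subject to $U_Q=0$.

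It will be convenient to allow uncovered vertices at a price. For $\mu\in(0,\infty]$, and in either problem, let
\[
\cost_\mu(Q):=W_Q+\mu U_Q,\qquad Z_\mu:=\min_Q\cost_\mu(Q),
\]
with $\infty\cdot0=0$. Thus $Z_\infty$ is $\kappa F_H$ or $\kappa C_H$. When a minimum is attained more than once, `the' optimal solution is chosen uniformly among the minimizers.

\section{Results and conjectures}\label{sec:results}
We say that $Y_n$ is \emph{asymptotically normal at scale $a_n$} if there is a $\sigma\in(0,\infty)$ such that $\Var(Y_n)/a_n^2\to\sigma^2$ and $(Y_n-\E Y_n)/a_n\to N(0,\sigma^2)$ in distribution. The three theorems below hold for both $U(0,1)$ and $\Exp(1)$ weights.

\begin{theorem}\label{thm:factor}
Let $H$ be strictly balanced and $\alpha\in[0,1)$. Then $F_H(\alpha n,n)$ is asymptotically normal at scale $n^{1/2-1/d}$. Moreover $F_H(\alpha n,n)/n^{1-1/d}\to f_H(\alpha)$ in $L^1$, where $f_H$ is continuous, convex and decreasing on $[0,1]$.
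\end{theorem}

Theorem~\ref{thm:intro} is the case $r=2$, $\alpha=0$. The last sentence of Theorem~\ref{thm:factor} is a by-product of the proof. It is the strictly balanced case of Conjecture~3.2 in~\cite{FD}.

\begin{theorem}\label{thm:cover}
Let $H$ be strictly balanced. Then $C_H$ is asymptotically normal at scale $n^{1/2-1/d}$, and $C_H/n^{1-1/d}$ converges in $L^1$ to a positive constant.
\end{theorem}

Some hypothesis on $H$ is needed here, since \cite[Section~6]{FD} gives an unbalanced $H$ for which $C_H$ is not even concentrated.

Now fill the array $[N]^k$ with i.i.d.\ weights. Let $A_k(N)$ be the least total weight of $N$ entries, no two of which agree in any coordinate. This is the random axial $k$-dimensional assignment problem.

\begin{theorem}\label{thm:assign}
For every $k\ge2$, $A_k(N)$ is asymptotically normal at scale $N^{3/2-k}$.
\end{theorem}

For $k=2$ and uniform weights, Mordant~\cite{Mordant} proved a central limit theorem with explicit centering and variance. For $k\ge3$ the problem is NP-hard. The order $N^{2-k}$ of its mean was determined by Frankston, Kahn, Narayanan and Park~\cite{FKNP}, after work of Frieze and Sorkin~\cite{FS}. We know of no earlier limit law for $k\ge3$, or for $H$-factors with $v_H\ge3$.

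There are central limit theorems for several optimization problems on sparse random graphs. Those of Cao~\cite{Cao} assume that the effect of changing one edge can be computed locally, and that of~\cite{GKSS} concerns ordinary matchings. For $k\ge3$, Martin, M\'ezard and Rivoire~\cite{MMR} predict a frozen phase with broken replica symmetry, in which such locality is not expected. In this respect our results are closer to the central limit theorem of Chen, Dey and Panchenko~\cite{CDP} for fully connected spin glasses, which relies on the Parisi formula.

We obtain $\sigma^2$ as the convergent series \eqref{eq:sigma}, but we do not evaluate it, nor $f_H$. We also leave open the factor problem for graphs that are not strictly balanced.

\begin{conj}
Let $r=2$ and let $H$ be any graph with a cycle. Then $F_H$ is asymptotically normal at scale $n^{1/2-1/d^*}$, where $d^*$ is the largest $1$-density of a subgraph of $H$.
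\end{conj}

\section{Proofs}\label{sec:proofs}
Theorems~\ref{thm:factor} and~\ref{thm:cover} will follow from Propositions~\ref{prop:tails}, \ref{prop:local} and~\ref{prop:normal}.

\subsection{Preliminary bounds}\label{sec:prelim}
We use the following result~\cite[Theorem~1.7 and the remark after it]{FKNP}. Suppose that a uniformly random member of a family of $\ell$-sets contains each set $S$ with probability at most $\lambda^{|S|}$. Then, under i.i.d.\ $U(0,1)$ or $\Exp(1)$ weights, the lightest member has expected weight $O(\lambda\ell)$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(i)]
\item There is a $c>0$ such that in the factor problem $\Pr(Z_\infty>yn)=O(\e^{-cy})$, even if the edges inside a given $k$-set are forbidden. The lightest copy through a given vertex has weight above $y$ with probability $O(\e^{-cy})$.
\item For every $\alpha>0$ there is an $R_0$ with the following property. If the edges of $K_n$ are kept independently with probability at least $R_0/\kappa$, then with probability at least $1-\e^{-n}$ every set of at least $\alpha n$ vertices spans a kept copy.
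\end{enumerate}
\end{lemma}
\begin{proof}
(i) We may assume that the weights are exponential. Let $S$ be a set of edges of some $H$-factor, spanning $v$ vertices and $b$ components. Then $|S|\le d(v-b)$, and $S$ has at most $n^bk^v$ embeddings in a given factor. So a random factor contains $S$ with probability at most $n^bk^v(\e/n)^v\le((\e k)^r/\kappa)^{|S|}$, and therefore $\E Z_\infty=O(n)$.

By symmetry, the optimal factor uses a given edge with probability $O(1/n)$, and its copy through a given vertex has expected weight $O(1)$. Hence both probabilities in the statement are at most $1/2$ for some constant $y=y_0$. An exponential variable has the law of $j$ times the minimum of $j$ independent copies of itself. So both probabilities are at most $2^{-j}$ for $y=jy_0$.

(ii) This is Ruci\'nski's argument~\cite{Rucinski}. Let $R_0\ge1$. By Janson's inequality~\cite[Theorem~2.18]{JLR}, a given set spans no kept copy with probability at most $\exp(-\Omega(\min_JR_0^{e_J}n^{\beta(J)}))\le\exp(-\Omega(R_0n))$, where $J$ runs over subgraphs of $H$ with an edge. There are at most $2^n$ sets.
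\end{proof}

\subsection{Tail bounds}\label{sec:tails}
\begin{proposition}\label{prop:tails}
Fix $m$. In both problems, uniformly in $\mu\in[1,\infty]$ and $y\ge1$, the optimal solution $Q$ for $\cost_\mu$ satisfies
\[
\E\,\#\{K\in Q:W_K>y\}=O(ny^{-m})\qquad\text{and}\qquad \E U_Q=O(n\mu^{-m}).
\]
Furthermore, $\E[Z_\infty-Z_\mu]=O(n\mu^{-m})$.
\end{proposition}

The difficulty is in the factor problem, for which we need two lemmas. All bounds in them are uniform in $\mu\in(0,\infty]$. Fix a $k$-set $A\subset[n]$ and put $V:=[n]\setminus A$. Let $Z^-$ be the optimal cost on the vertex set $V$. Let $Z^+$ be the optimal cost on $[n]$ when the edges inside $A$ are forbidden. For a $k$-set $B\subset V$, let $Z^B$ be the optimal cost on $[n]\setminus B$, with the same edges forbidden. The first lemma says that $A$ can cheaply take the place of one of a few given sets.

\begin{lemma}\label{lem:swap}
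Fix $p\ge1$, and let $B_1,\dots,B_p$ be disjoint $k$-subsets of $V$. For integers $1\le s\le\min(\kappa,n)$,
\[
\Pr\Big(\min_iZ^{B_i}>Z^-+3kqp^2s^2\Big)=O(s^{-p/4}).
\]
\end{lemma}
\begin{proof}
For a vector $\zeta$ indexed by the edges inside $V$, let $Z(\zeta)$ be the optimal cost on $V$ with weights $\psi(\zeta_e)$. We \emph{refresh} $\zeta$ at a $k$-set $B$ as follows. For each edge $e$ that meets $B$, take an independent Poisson process of rate $1/\kappa$ on $(0,s]$. Replace $\zeta_e$ by the first point of this process if there is one, and by $\zeta_e+s$ otherwise. This preserves the law of i.i.d.\ exponentials with mean $\kappa$. It raises $Z$ by at most $kqs$, since at most $kq$ edges of a solution meet $B$. The refresh \emph{succeeds} if every edge of the new optimal solution that meets $B$ has received a new point and is not contained in $B$.

Let $\zeta^0$ have the law just mentioned, and obtain $\zeta^i$ by refreshing $\zeta^{i-1}$ at $B_i$. Call this step $i$. For each $i$, also make $s$ further independent refreshes of $\zeta^{i-1}$ at $B_i$, and call them \emph{trials}. We claim that
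\begin{equation}\label{eq:trials}
\Pr(\text{all $ps$ trials fail})=O(s^{-p/4}).
\end{equation}
By symmetry, it is enough to prove this when the $B_i$ are independent uniformly random $k$-subsets of $V$, as these are disjoint with probability $1-o(1)$.

Let $\mathcal F_i$ be the event that step $i$ fails and $Z(\zeta^i)\le\sqrt s\,n$. The law of $\zeta^i$ given $B_i$ does not depend on $B_i$. Hence $B_i$ is independent of $\zeta^i$ together with all later steps, and these determine the events $\mathcal F_j$ with $j>i$. If $Z(\zeta^i)\le\sqrt s\,n$, then at most $2n/\sqrt s$ edges of the optimal solution have $\zeta^i_e>s$. The set $B_i$ meets one of those edges, or contains any edge of the solution, with probability $O(s^{-1/2})$. So $\mathcal F_i$ has conditional probability $O(s^{-1/2})$ given the later events. Together with Lemma~\ref{lem:basic}(i), this shows that at least $p/2$ steps fail with probability $O(s^{-p/4})$.

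Call step $i$ \emph{unpromising} if its conditional probability of success, given $\zeta^{i-1}$ and $B_i$, is below $s^{-1/2}$. Revealing the steps in order shows that at least $p/2$ unpromising steps succeed with probability at most $2^ps^{-p/4}$. So with probability $1-O(s^{-p/4})$ some step is not unpromising. The $s$ trials that belong to the first such step all fail with probability at most $\e^{-\sqrt s}$. This proves \eqref{eq:trials}.

We now return to fixed $B_i$, and build all these variables from the actual weights. Let $\xi_e$ be the first point of a Poisson process $\Pi_e$ of rate $1/\kappa$ on $(0,\infty)$, and put $B:=\bigcup_iB_i$.
\begin{itemize}
\item If $e\subset V$ misses $B$, let $\zeta^0_e:=\xi_e$.
\item If $e\subset V$ meets $B$, colour each point of $\Pi_e\cap(0,2ps]$ red with probability $1/2$, and colour all other points green. Move a point at $x$ to $x/2$ if $x\le2ps$, and to $x-ps$ otherwise. This gives independent Poisson processes of rate $1/\kappa$, a green one on $(0,\infty)$ and a red one on $(0,ps]$. Let $\zeta_e^0$ be the first green point. Cut the red process into $p$ intervals of length $s$, and use them in the $p$ steps.
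\item Fix bijections $B_i\to A$. If $e$ meets $B_i$, let $e^{(i)}$ be the edge obtained by moving its vertices in $B_i$ to $A$. Number the trials $1,\dots,ps$. If trial $j$ is made at $B_i$, use for $e$ the points of $\Pi_{e^{(i)}}$ in $((j-1)s,js]$.
\end{itemize}
All intervals are translated to $(0,s]$. The resulting variables have the joint law considered in \eqref{eq:trials}.

Given the processes $\Pi_e$, with probability at least $2^{-kqp}$ no edge of the solution attaining $Z^-$ has a red first point. In that case $Z(\zeta^0)\le Z^-$. Suppose also that a trial at $B_i$ succeeds. The optimal solution of that trial costs at most $Z^-+kqps$. Moving $B_i$ to $A$ turns it into a solution on $[n]\setminus B_i$ with no edge inside $A$, whose actual weights we now bound. An edge $e$ that met $B_i$ has $\xi_{e^{(i)}}\le ps^2$. Any other edge $e$ that meets $B$ has $\xi_e\le\zeta^{i-1}_e+2ps$. At most $kqp$ edges are of these two kinds, and the rest keep their weights. Hence $Z^{B_i}\le Z^-+3kqp^2s^2$. The probability in the lemma is therefore at most $2^{kqp}$ times that in \eqref{eq:trials}.
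\end{proof}

To absorb $A$, we choose sets $B_i$ that span light copies.

\begin{lemma}\label{lem:absorb}
Let $\Delta_A:=Z^+-Z^-$. For every fixed $m$, $\Pr(\Delta_A\ge y)=O(y^{-m})$ uniformly in $y\ge1$.
\end{lemma}
\begin{proof}
Fix $p$. Let $s\le\min(\kappa,n)$ be an integer larger than a suitable constant, and let $Q^-$ attain $Z^-$. Call a copy in $V$ \emph{spare} if all its edges have $\xi_e\in(s,s+R]$ and none is used by $Q^-$. Here $R$ is a large constant. By Lemma~\ref{lem:basic}(ii), with probability at least $1-\e^{-n}$ there are $n/3k$ disjoint copies in $V$ with all $\xi_e$ in this interval. If $Z^-\le\sqrt s\,n$, then $Q^-$ uses at most $2n/\sqrt s$ such edges. So with probability $1-O(\e^{-c\sqrt s})$ there are $\Omega(n^p)$ tuples of $p$ disjoint spare copies.

Put $y:=3kqp^2s^2+q(s+R)$. Fix disjoint copies $K_1,\dots,K_p$ in $V$, with vertex sets $B_i$ and total edge set $S$. Let $\mathcal A$ be the event that they are all spare and $\Delta_A>y$. Obtain $\xi'$ from $\xi$ by resampling the coordinates in $S$. With probability $\Omega(1)$, independently of $\xi$, all the new values exceed $s+R$. If this happens and $\mathcal A$ holds, then $\xi'\ge\xi$ and $Z^-(\xi')=Z^-(\xi)$. Also $Z^+(\xi)\le Z^{B_i}(\xi')+q(s+R)$ for each $i$. Hence $\xi'$ satisfies the event in Lemma~\ref{lem:swap}. Since $\xi'$ is independent of $(\xi_e)_{e\in S}$,
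\[
\Pr(\mathcal A)=O\big(\kappa^{-qp}s^{-p/4}\big).
\]
Sum over the $O(n^{kp})$ tuples, use $n^k\kappa^{-q}=n$, and divide by the number of spare tuples. This gives $\Pr(\Delta_A>y)=O(s^{-p/4})$.

As $p$ is arbitrary, the lemma follows for $y$ up to some positive power of $n$, and then by monotonicity for $y\le n^2$. For $y>n^2$, use $\Delta_A\le Z^+$ and Lemma~\ref{lem:basic}(i).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tails}]
Consider the factor problem. If $K\in Q$ has vertex set $A$, then $W_K+Z^-=Z_\mu\le Z^+$, so $W_K\le\Delta_A$. These two variables are independent, and $W_K$ has density at most $w^{q-1}\kappa^{-q}$ at $w$. The first expectation is therefore
\[
O(n)\int_y^\infty w^{q-1}\,\Pr(\Delta_A\ge w)\,dw=O(ny^{-m}).
\]
If all of $A$ is uncovered, then $k\mu\le\Delta_A$ for the same reason. Since $k$ divides $U_Q$,
\[
(\E U_Q/k)^k\le\E\binom{U_Q}{k}\le n^k\,\Pr(\Delta_A\ge k\mu),
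\]
which gives the second bound.

In the cover problem, let $w_v$ be the weight of the lightest copy through $v$. An uncovered vertex has $w_v\ge\mu$. A copy $K\in Q$ with $W_K>y$ is the only copy covering some $v$ with $w_v>y/k$, as otherwise it could be replaced at lower cost. So both bounds follow from Lemma~\ref{lem:basic}(i).

Finally, $Z_\mu$ is piecewise linear in $\mu$ with derivative $U_Q$, and it equals $Z_\infty$ for large $\mu$. Integrating the second bound, with $m+1$ in place of $m$, gives the third.
\end{proof}

\subsection{Merging lemma}\label{sec:merge}
Let $P$ be a finite set, whose elements we call \emph{ports}. Let $G$ be a function on the subsets of $P$ such that adding one port raises $G$ by an amount in $[0,R]$, where $R$ is fixed. When the ports are placed in bins, the \emph{value} of the placement is the maximum of $G(S)$ over all sets $S$ formed by taking at most one port from each bin. Later the bins will be vertices of $K_n$, and a port will be a request for a vertex by a copy of $H$.

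\begin{lemma}\label{lem:merge}
Let $P=P_1\sqcup P_2$ and $N=N_1+N_2$, with $N_1,N_2\ge N/3$. In the split placement, the ports of $P_i$ are thrown independently and uniformly into $N_i$ bins of their own. In the merged placement, all ports are thrown independently and uniformly into $N$ common bins. Then
\[
\E[\text{merged value}]\ge\E[\text{split value}]-O\big((N+|P|)N^{-1/3}\big).
\]
\end{lemma}
\begin{proof}
Put $\eta:=N^{-1/3}$ and $\lambda_i:=N_i/N$. We use bins of three types. A \emph{mixed} bin catches any given port with probability $(1-\eta)/N$. A bin of \emph{type $i$} catches a given port of $P_i$ with probability $(1-\eta)/N_i$, and catches no others. Ports behave independently, each is caught by at most one bin, and uncaught ports cannot be used.

System $j$ has $j$ mixed bins and $N-j$ bins whose types are independent with law $(\lambda_1,\lambda_2)$. Outside an event of probability $\exp(-\Omega(N^{1/3}))$, at most $\lambda_i(N-j)+\eta N_i/2$ bins have type $i$, for both $i$. The system is then well defined, and every port is left uncaught with probability at least $\eta/2$. All values lie in an interval of length $R|P|$, so we may ignore these exceptional events.

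To compare systems $j$ and $j+1$, condition on the types and contents of the $N-1$ bins they have in common. Let $u_i\ge\eta/2$ be the probability that bins of these types miss a port of $P_i$. The last bin catches the remaining ports independently. It catches a port of $P_i$ with probability $x_i:=(1-\eta)/(N_iu_i)=O(1/\eta N)$ if it has type $i$, and with probability $\lambda_ix_i$ if it is mixed.

Define the \emph{gain} of a remaining port as the increase in value if it alone is put in the last bin. Only one port of that bin can be used, so the bin raises the value by exactly the largest gain among its ports, or by $0$ if it is empty. Fix $y\in[0,R]$, and let $m_i$ be the number of remaining ports of $P_i$ with gain above $y$. A mixed bin raises the value by at most $y$ with probability
\[
\prod_i(1-\lambda_ix_i)^{m_i}\le\e^{-\sum_i\lambda_ix_im_i}\le\sum_i\lambda_i\e^{-x_im_i}\le\sum_i\lambda_i(1-x_i)^{m_i}+\max_ix_i.
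\]
Here we used convexity, and then $\e^{-xm}-(1-x)^m\le mx^2\e^{-xm}\le x$. The last sum is the corresponding probability for a bin of random type. Integrating over $y$ and summing over $j$, we see that the expected value of system $N$ is at least that of system $0$, minus $O(1/\eta)$.

System $N$ is the merged placement with some ports deleted. System $0$ is obtained from the split placement by deleting $\eta|P|$ ports and adding or removing $O(\sqrt N)$ bins, in expectation. Each such change alters the value by at most $R$.
\end{proof}

A \emph{gadget} $g$ of size $|g|\ge1$ consists of at most $k|g|$ ports and a function $G_g$ as above, with values in $[0,R|g|]$. Let $\pi$ be a measure on gadgets with $\int|g|^2\,d\pi<\infty$. Take a Poisson process of gadgets with intensity $N\pi$, let $G$ be the sum of their functions, and throw their ports into $N$ bins. Write $\Phi_N(\pi)$ for the value.

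\begin{cor}\label{cor:concave}
$\Phi_N(\pi)/N$ converges in $L^1$ to a constant $\Phi(\pi)$, and
\[
\Phi\big(\tfrac12\pi_1+\tfrac12\pi_2\big)\ge\tfrac12\Phi(\pi_1)+\tfrac12\Phi(\pi_2).
\]
\end{cor}
\begin{proof}
Lemma~\ref{lem:merge} gives $\E\Phi_N(\lambda_1\pi_1+\lambda_2\pi_2)\ge\E\Phi_{N_1}(\pi_1)+\E\Phi_{N_2}(\pi_2)-O(N^{2/3})$. By a theorem of de Bruijn and Erd\H{o}s~\cite{dBE}, if $b_N=O(N)$ and $b_{N_1+N_2}\ge b_{N_1}+b_{N_2}-O((N_1+N_2)^{2/3})$ whenever $1/2\le N_1/N_2\le2$, then $b_N/N$ converges. So the case $\pi_1=\pi_2$ shows that $\E\Phi_N(\pi)/N$ converges, and the case $N_1=N_2$ gives the inequality. Adding a gadget $g$ changes the value by at most $R|g|$, so $\Var\Phi_N(\pi)=O(N)$ by the Poincar\'e inequality for Poisson processes.
\end{proof}

\subsection{Local statistics}\label{sec:local}
Let $T$ be an $H$-tree with $t$ vertices and a distinguished block $K_0$. Let $h$ be a smooth function with compact support in $(0,\infty)^{E(T)}$. For a solution $Q$ define
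\[
S_h(Q):=\frac1n\sum_\iota h\big((X_{\iota e})_{e\in E(T)}\big)\,\one[\iota K_0\in Q],
\]
where $\iota$ runs over the injections $V(T)\to[n]$. A union of four $H$-trees has at most four components, each of them a cluster. So \eqref{eq:count} and Lemma~\ref{lem:beta} show that $\max_Q|S_h(Q)|$ has bounded fourth moment.

Call a sequence of random solutions $Q_n$ \emph{near-optimal for $\mu$} if $\E[\cost_\mu(Q_n)-Z_\mu]=o(n)$.

\begin{proposition}\label{prop:local}
Fix $\mu\in(0,\infty]$ and one of the two problems. Then $Z_\mu/n$ converges in $L^1$ to a constant $\phi(\mu)$. For every $T,K_0,h$ there is a constant $\theta$ such that $S_h(Q_n)\to\theta$ in $L^2$ for every near-optimal sequence $Q_n$.
\end{proposition}

We first remove the dependence between copies, using Riordan's coupling argument~\cite{Riordan}. In the \emph{Poisson model} there is a Poisson number of copies, with mean $R^qn/\aut(H)$. Their vertices are placed independently and uniformly in $[n]$, and each copy has its own $q$ independent $U(0,R)$ edge weights. In expectation only $O(1)$ copies have a repeated vertex, or the same vertex set as another copy, and these will not matter.

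\begin{lemma}\label{lem:couple}
For fixed $R$, the weighted $R$-light copies in $K_n$ can be coupled with the Poisson model so that the two differ in $o(n)$ copies in expectation.
\end{lemma}
\begin{proof}
Let $p:=\Pr(X_e\le R)$. List the copies as $K_1,K_2,\dots$, viewed as edge sets, and reveal in turn whether each is light. Let $p_j$ be the conditional probability that $K_j$ is light, and let $J$ be the union of the earlier light copies. Given that $J$ is light, the other edges are independent. The remaining information is a decreasing event $\mathcal D_0\cap\mathcal D_1$ in the set of light edges, where $\mathcal D_1$ concerns the earlier copies that share an edge with $K_j\setminus J$, and $\mathcal D_0$ the rest.

Let $\mathcal A$ be the event that $K_j\setminus J$ is light. It is independent of $\mathcal D_0$, so Harris's inequality gives
\[
p_j\ge\Pr(\mathcal A\cap\mathcal D_1\mid\mathcal D_0)\ge\Pr(\mathcal A)-\Pr(\mathcal A\setminus\mathcal D_1),
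\qquad\text{whence}\qquad
p_j\ge p^q\Big(1-\sum_Kp^{|K\setminus(K_j\cup J)|}\Big).
\]
The sum is over all copies $K\ne K_j$ that share an edge with $K_j$. All edges of $J$ are light, so the expectation of the sum is at most $\sum_K(2p)^{|K\setminus K_j|}$, which is $o(1)$ by \eqref{eq:overlap}. Since $\E p_j=p^q$, we get $\E|p_j-p^q|=o(p^q)$. We can therefore couple the successive indicators with independent Poisson variables of mean $R^qn^{1-k}\sim p^q$, with expected total discrepancy $o(n)$.

By \eqref{eq:overlap}, in expectation only $o(n)$ light copies share an edge with another. Given the set of light edges, their weights are independent, and each is within $o(1)$ of $U(0,R)$ in total variation. So the weights can be coupled too.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $R$ be large, and put
\[
\nu:=\min(\mu,R/k),\qquad\rho:=R^{-(e_T+q+1)}.
\]
In this proof the constants in $O(\cdot)$ do not depend on $R$, while $o(\cdot)$ refers to $n\to\infty$ with $R$ fixed.

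\emph{Truncation.} By Proposition~\ref{prop:tails} with $m$ large,
\begin{equation}\label{eq:excess}
\E[\cost_\nu(Q_n)-Z_\nu]=O(\rho^tn/R^2)+o(n).
\end{equation}
Deleting a copy that is not $R$-light does not raise $\cost_\nu$ or change $S_h$, so we delete all such copies. We then pass to the Poisson model, keeping in $Q_n$ only the copies on which the two models agree. In expectation this changes $Z_\nu$ and $\cost_\nu(Q_n)$ by $o(n)$.

In the Poisson model, $S_h$ is a sum over \emph{occurrences} of $T$, meaning injections that map each block onto a copy of the model. In both models, the number of intersecting pairs of light occurrences has expectation at most linear in $n$. By Cauchy--Schwarz, the passage therefore changes $S_h(Q_n)$ by $o(1)$ in $L^1$.

\emph{Gadgets.} Independently of everything else, give each vertex of $[n]$ at most one label from $V(T)$, choosing each label with probability $\rho$. The $N=(1-t\rho+o(1))n$ unlabelled vertices will be the bins. Join two copies if they share a labelled vertex, and let $g$ be a connected class, consisting of $|g|$ copies. Its ports are the incidences between its copies and unlabelled vertices. We record the structure, labels and weights of $g$, but forget where its ports are. Given these records, the ports are placed independently and uniformly in the bins.

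For a set $S$ of ports of $g$, let $G_g(S)$ be the maximum over $Q\subseteq g$ of
\[
\nu\cdot\#\{\text{labelled vertices covered by }Q\}+\nu\cdot\#\{\text{ports of $Q$ in }S\}-W_Q.
\]
In the factor problem we require that all ports of $Q$ are in $S$, and that no labelled vertex is covered twice. Since $k\nu\le R$, this makes $g$ a gadget. In both problems the value of the placement is $\nu n-Z_\nu$.

The exploration of the gadget containing a given copy converges to a branching process with mean offspring $O(\rho R^q)<1$, and two such explorations are asymptotically independent. So the number of gadgets of each unweighted type, divided by $N$, converges in probability. Also, the expected fraction of copies in gadgets of size above $j$ tends to $0$ as $n\to\infty$ and then $j\to\infty$. Given the types, all weights are independent and uniform. Hence, up to $o(n)$ copies in expectation, the gadgets can be coupled with a Poisson process of intensity $N\pi$ for some measure $\pi$. The total progeny has finite mean, so $\int|g|^2\,d\pi<\infty$. By Corollary~\ref{cor:concave}, $Z_\nu/n$ converges in $L^1$ to a constant. This proves the first assertion for $\mu<\infty$, and Proposition~\ref{prop:tails} extends it to $\mu=\infty$.

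\emph{Perturbation.} Call an occurrence $\iota$ \emph{proper} if $\iota(v)$ has label $v$ for every $v\in V(T)$. Call it \emph{special} if it is the only proper occurrence in its gadget. A proper occurrence is special unless it meets a further copy with at least two labelled vertices. So the expected number of proper occurrences that are not special is
\begin{equation}\label{eq:nonspecial}
O(\rho^{t+1}R^{e_T+q}n)+o(n)=O(\rho^tn/R)+o(n).
\end{equation}
Fix an edge $f$ of $K_0$, with coordinate vector $\mathbf u_f$. For small $|\eps|$, the map $x\mapsto x-\eps h(x)\mathbf u_f$ is a diffeomorphism of $(0,R)^{E(T)}$. Its inverse $\tau_\eps$ satisfies
\begin{equation}\label{eq:tau}
\tau_\eps(x)=x+\big(\eps h(x)+O(\eps^2)\one[x\in\supp h]\big)\mathbf u_f,
\end{equation}
and it sends Lebesgue measure to the measure with density $1-\eps\,\partial_fh$.

Apply $\tau_\eps$ to the weights of every special occurrence. Let $Z(\eps)$ be the new optimum of $\cost_\nu$, and let $\pi_\eps$ be the new gadget measure. The density above is affine in $\eps$, and a gadget has at most one special occurrence. Therefore $\pi=\frac12\pi_\eps+\frac12\pi_{-\eps}$. By Corollary~\ref{cor:concave}, $Z(\eps)/n$ converges in $L^1$ to $a(\eps):=\nu-(1-t\rho)\Phi(\pi_\eps)$, and
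\begin{equation}\label{eq:convex}
a(0)-a(-\eps)\le a(\eps)-a(0).
\end{equation}

\emph{Conclusion.} The solution $Q_n$ is still available after the perturbation. The labels are independent of it. A conditional variance calculation thus shows that restricting the sum $nS_h(Q_n)$ to proper occurrences gives $\rho^tnS_h(Q_n)$, up to $o(n)$ in $L^1$. The expected number of proper occurrences with weights in $\supp h$ is $O(\rho^tn)$. For $\eps=\pm1/R$, it now follows from \eqref{eq:excess}, \eqref{eq:nonspecial} and \eqref{eq:tau} that
\[
Z(\eps)-Z(0)\le\eps\rho^tnS_h(Q_n)+\mathcal E,\qquad\text{where}\quad\E|\mathcal E|=O(\rho^tn/R^2)+o(n).
\]
Put $\theta_\pm:=\pm R\rho^{-t}\big(a(\pm1/R)-a(0)\big)$. The two signs of $\eps$ give
\[
\limsup_n\E\big(\theta_+-S_h(Q_n)\big)_+=O(1/R),\qquad\limsup_n\E\big(S_h(Q_n)-\theta_-\big)_+=O(1/R).
\]
But $\theta_-\le\theta_+$ by \eqref{eq:convex}. Hence $\limsup_n\E|S_h(Q_n)-\theta_+|=O(1/R)$, and this also holds in the original model, where $S_h(Q_n)$ does not depend on $R$. The numbers $\theta_+$ do not depend on the sequence $Q_n$. They must converge to some $\theta$ as $R\to\infty$, and $S_h(Q_n)\to\theta$ in $L^1$. The fourth moment bound gives convergence in $L^2$.
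\end{proof}

\subsection{Asymptotic normality}\label{sec:normal}
We state this step so that it applies to all our problems at once. For each $n$, let $\mathcal Q$ be a nonempty family of sets of at most $n$ copies, and let $\pen$ be a deterministic real function on $\mathcal Q$. Assume that both are invariant under permutations of $[n]$. Let
\[
Y:=\min_{Q\in\mathcal Q}\big(W_Q+\pen(Q)\big).
\]
Write $Q^*$ for the minimizer, and $m_e$ for the number of its copies that contain $e$.

\begin{proposition}\label{prop:normal}
Suppose that the following hold, with $m_0$ constant and $1\le L=n^{o(1)}$.
\begin{enumerate}[(A)]
\item No edge lies in more than $m_0$ copies of any $Q\in\mathcal Q$. Deleting a copy from a member of $\mathcal Q$ gives another member, and raises $\pen$ by at most $L$.
\item $\E|Q^*|=\Omega(n)$, and $\displaystyle\lim_{R\to\infty}\limsup_n\frac1n\sum_e\E[X_e^2;\,m_e>0,\,X_e>R]=0$.
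\item For every $T,K_0,h$, the statistic $S_h(Q^*)$ converges in $L^2$ to a constant $\theta$.
\end{enumerate}
Then $Y$ is asymptotically normal at scale $\sqrt n$.
\end{proposition}

We assume (A)--(C) throughout this section, and `light' now means $L$-light. By (A), $Q^*$ contains only light copies, and $Y$ is defined also when some weights are infinite. Let $D_eY$ be $Y$ minus its value at $X_e=\infty$. For a set $C$ of edges put $D_C:=\prod_{e\in C}D_e$. Then
\begin{equation}\label{eq:DC}
|D_CY|\le2^{|C|}m_0L\cdot\one[\text{every edge of $C$ lies in a light copy}].
\end{equation}
As a function of $X_e$ alone, $Y$ is concave with slope $m_e\le m_0$. The slope is positive below some threshold $b\le L$, and zero above it. Thus $|D_eY|\le m_0(b-X_e)_+$. Since $\int_R^b(b-x)^2dx\le\int_R^bx^2dx$ for $0\le R\le b$, we have for all $R\ge0$
\begin{equation}\label{eq:influence}
\E[(D_eY)^2;\,X_e>R]\le2m_0^2\,\E[X_e^2;\,m_e>0,\,X_e>R].
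\end{equation}

Let $\E_e$ denote integration over $X_e$, and put $\Pi_C:=\prod_{e\in C}(I-\E_e)$. The Hoeffding decomposition is the orthogonal sum $Y=\sum_SY_S$ over sets of edges, where $Y_S:=\Pi_S\E[Y\mid X_S]$. We have $(I-\E_e)D_e=I-\E_e$. So (B), \eqref{eq:influence} and $|Q^*|\le n$ give
\begin{equation}\label{eq:energy}
\sum_S|S|\,\|Y_S\|^2=\sum_e\|(I-\E_e)Y\|^2\le\sum_e\|D_eY\|^2=O(n).
\end{equation}
For a connected set $C$ of edges, let $\out(C)$ be the set of edges disjoint from $V(C)$, and define
\[
\Gamma_C:=\E[D_CY\mid X_C,X_{\out(C)}].
\]
This variable controls all the terms $Y_S$ in which $C$ is a component of $S$, because
\begin{equation}\label{eq:components}
\Pi_C\Gamma_C=\sum_{S\subseteq\out(C)}Y_{C\cup S}.
\end{equation}
If a random variable $\Gamma$ vanishes unless $e$ is light, then $\|\E_e\Gamma\|\le\sqrt{L/\kappa}\,\|\Gamma\|$ by Cauchy--Schwarz. So for $C$ of bounded size,
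\begin{equation}\label{eq:centering}
\|\Gamma-\Pi_C\Gamma\|=o(\|\Gamma\|)\quad\text{whenever $\Gamma$ vanishes unless $C$ is light.}
\end{equation}

\begin{lemma}\label{lem:nontree}
If $J$ is a fixed connected graph with an edge and is not an $H$-tree, then $\sum_{C\cong J}\|\Gamma_C\|^2=o(n)$.
\end{lemma}
\begin{proof}
If $J$ is a cluster, this follows from \eqref{eq:DC}, \eqref{eq:count} and Lemma~\ref{lem:beta}. Otherwise each $C\cong J$ has an edge $f$ that lies in no copy inside $C$. Let $\mathcal A_C$ be the event in \eqref{eq:DC}. It implies that $C$ lies in a light cluster of bounded size, so $\sum_C\Pr(\mathcal A_C)\le n^{1+o(1)}$.

Let $M$ count the copies through $f$ whose edges outside $C$ are light. Then $\Pr(\mathcal A_C\mid X_C,X_{\out(C)})\le M':=\E[M\mid X_{\out(C)}]$, and $\E M'\le n^{-\delta+o(1)}$ by \eqref{eq:overlap}. The variable $M'$ is a nonnegative combination of $O(1)$ counts of light embeddings of subgraphs of $H$ in $K_n-V(C)$. Every subgraph of $H$ has $\Omega(1)$ light embeddings in expectation. Expanding the $m$th moment of such a count according to the overlaps therefore shows that it is at most a constant times the $m$th power of the mean, for each fixed $m$. By Markov's inequality, $M'\le n^{-\delta/2}$ with probability $1-n^{-\omega(1)}$. Hence
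\[
\sum_C\|\Gamma_C\|^2\le n^{o(1)}\sum_C\E\big[\Pr(\mathcal A_C\mid X_C,X_{\out(C)})^2\big]\le n^{1-\delta/2+o(1)}+o(1).\qedhere
\]
\end{proof}

Now fix an $H$-tree $T\subset K_n$ with $t$ vertices. Write $\Gamma(x)$ for $\Gamma_T$ evaluated at $X_T=x$, which is a function of $X_{\out(T)}$. Fix an integer $D$. Let $\Lambda$ be the projection of functions of $X_{\out(T)}$ onto their Hoeffding terms with at most $D$ edges. We do not claim that $\Gamma(x)$ is nearly deterministic, only that $\Lambda\Gamma(x)$ is. This is why no decay of correlations is needed.

\begin{lemma}\label{lem:tree}
There is a deterministic continuous function $\gamma_T\in L^2([0,\infty)^{E(T)})$, not depending on $D$, such that $\int\|\Lambda\Gamma(x)-\gamma_T(x)\|^2\,dx\to0$. The function $\gamma_H$ is not identically zero.
\end{lemma}
\begin{proof}
\emph{Tightness.} For fixed $e$, the terms $Y_S$ with $S\ni e$ stay orthogonal when multiplied by $\one[X_e>R]$. Each such $S$ has one component that contains $e$. So \eqref{eq:components} gives
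\[
\sum_{C\cong T}\sum_{e\in C}\big\|\one[X_e>R]\,\Pi_C\Gamma_C\big\|^2\le\sum_e\big\|\one[X_e>R]\,(I-\E_e)D_eY\big\|^2 .
\]
For $R=0$ both sides are $O(n)$. By \eqref{eq:centering}, we may thus drop $\Pi_C$ and $I-\E_e$ with an error $o(n)$. Since $n^t\kappa^{-e_T}=n$, it follows from \eqref{eq:influence} and (B) that
\begin{equation}\label{eq:tight}
\int\|\Gamma(x)\|^2dx=O(1),\qquad\lim_{R\to\infty}\limsup_n\int_{\max_ex_e>R}\|\Gamma(x)\|^2dx=0.
\end{equation}

\emph{Derivatives.} Let $\Psi(x):=\E[Y\mid X_T=x,X_{\out(T)}]$. Both $\Psi$ and $\Gamma$ are Lipschitz in $x$, uniformly in $n$. Fix $e\in E(T)$, let $K_0$ be its block, and let $h$ and $\theta$ be as in (C). We claim that
\begin{equation}\label{eq:weak}
\Big\|\Lambda\int h\,\partial_e\Psi\,dx-\theta\Big\|\to0.
\end{equation}
The variable in \eqref{eq:weak} lies in the range of $\Lambda$ and is invariant under permutations of $[n]\setminus V(T)$. It is enough to test it against variables $\Xi$ with these two properties and $\|\Xi\|=1$.

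The Hoeffding terms $\Xi_S$ extend by symmetry to all $S\subseteq E(K_n)$ with $|S|\le D$. Their sum $\bar\Xi$ is invariant under all permutations of $[n]$, and it satisfies $\E\bar\Xi=\E\Xi$ and $\|\bar\Xi\|=1+o(1)$. Group the terms of $\bar\Xi-\Xi$ according to the nonempty graph $J=S\cap T$, which may have isolated vertices. By symmetry, the group of $J$ has squared norm $O(n^{-v_J})$. It depends on $X_T$ only through the edges of $J$. Hence, by Lemma~\ref{lem:beta},
\begin{equation}\label{eq:extend}
\int_{\supp h}\E[(\bar\Xi-\Xi)^2\mid X_T=x]\,dx=\sum_JO(\kappa^{e_J}n^{-v_J})=O(1/n).
\end{equation}
Given $X_T=x\in\supp h$, we have $m_e=\one[K_0\in Q^*]$ unless $e$ lies in a second light copy. That has probability at most $n^{-\delta+o(1)}$, by \eqref{eq:overlap} and Lemma~\ref{lem:beta}. Using (C), then symmetry, and then \eqref{eq:extend} and the last remark,
\begin{align*}
\theta\,\E\Xi=\E[\bar\Xi\,S_h(Q^*)]+o(1)
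&=\int h(x)\,\E\big[\bar\Xi\,\one[K_0\in Q^*]\mid X_T=x\big]\,dx+o(1)\\
&=\int h(x)\,\E[\Xi\,m_e\mid X_T=x]\,dx+o(1).
\end{align*}
The errors are uniform in $\Xi$. As $\partial_eY=m_e$ almost everywhere, the last integral equals $\E[\Xi\int h\,\partial_e\Psi\,dx]$. This proves \eqref{eq:weak}.

\emph{Convergence.} A smooth function $g$ with compact support in the open orthant and with integral zero is a sum of functions of the form $\partial_eh$. Integrating \eqref{eq:weak} by parts shows that $\Lambda\int g\Psi\,dx$ converges in $L^2$ to a constant. Take for $g$ the difference of two narrow bumps, and use the Lipschitz bound. It follows that $\Lambda(\Psi(x)-\Psi(x'))$ converges in $L^2$ to a constant for all $x,x'$.

Let $x^S$ be $x$ with the coordinates in $S$ replaced by $R$. The difference $\Psi-\Gamma$ is a sum of functions that each ignore some coordinate, so
\[
\sum_{S\subseteq E(T)}(-1)^{|S|}\Lambda\Gamma(x^S)=\sum_{S\subseteq E(T)}(-1)^{|S|}\Lambda\Psi(x^S).
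\]
The right-hand side converges to a constant. For $S\neq\emptyset$, \eqref{eq:tight} and the Lipschitz bound show that $\limsup_n\|\Gamma(x^S)\|\to0$ as $R\to\infty$. Hence $\Lambda\Gamma(x)$ converges in $L^2$ to a constant, namely $\gamma_T(x):=\lim\E\Gamma(x)$. By the Lipschitz bound, $\gamma_T$ is continuous and the convergence is uniform on bounded sets. Together with \eqref{eq:tight}, this proves the first assertion.

\emph{Nondegeneracy.} Let $T=H$. Then $D_TY=D_eY$ unless $e$ lies in a second light copy. So $\gamma_H(x)=\lim\E[D_eY\mid X_T=x]$, and \eqref{eq:weak} gives $\int\gamma_H\,\partial_eh\,dx=-\theta$. By (B), for large $R$ the expected number of $R$-light copies in $Q^*$ is $\Omega(n)$. In expectation only $O(\eps R^{q-1}n)$ of them have an edge of weight below $\eps$. So $\theta>0$ if $h\ge\one_{[\eps,R]^q}$ and $\eps$ is small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:normal}]
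By \eqref{eq:energy}, the terms $Y_S$ with $|S|>D$ have total variance $O(n/D)$. Consider those with $1\le|S|\le D$, and use \eqref{eq:components}. By Lemma~\ref{lem:nontree}, the sets $S$ with a component that is not an $H$-tree contribute $o(n)$. The other disconnected sets also contribute $o(n)$, because the nonconstant part of $\Lambda\Gamma$ is negligible by Lemma~\ref{lem:tree}. That lemma also gives $\sum_{C\cong T}\|Y_C-\Pi_C\gamma_T(X_C)\|^2=o(n)$ for each $H$-tree $T$.

Consequently, if we sum over isomorphism classes of $H$-trees and put
\[
Y_{D,R}:=\sum_{T:\,e_T\le D}\ \sum_{C\cong T}\Pi_C\big(\gamma_T(X_C)\one[C\text{ is $R$-light}]\big),
\]
then $\limsup_n\|Y-\E Y-Y_{D,R}\|^2/n\to0$ as $R\to\infty$ and then $D\to\infty$. By orthogonality and \eqref{eq:centering}, $\Var(Y_{D,R})/n$ tends to the corresponding truncation of
\begin{equation}\label{eq:sigma}
\sigma^2:=\sum_T\frac1{\aut(T)}\int\gamma_T(x)^2\,dx .
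\end{equation}
So $\Var(Y)/n\to\sigma^2$. This limit is finite by \eqref{eq:energy} and positive by Lemma~\ref{lem:tree}.

It remains to show that $Y_{D,R}/\sqrt n$ has a normal limit. The summand indexed by $C$ is $O(\prod_{e\in C}u_e)$, where $u_e:=\max(\one[X_e\le R],1/\kappa)\le1$ has mean $O(1/\kappa)$. So the joint cumulant of $j$ summands whose index sets have union $J$ is $O(\kappa^{-e_J})$. It vanishes unless $J$ is connected, and then $J$ is a cluster. By Lemma~\ref{lem:beta}, the $j$th cumulant of $Y_{D,R}$ is $O(n)$ for every fixed $j$. All cumulants of $Y_{D,R}/\sqrt n$ of order at least three therefore tend to zero.
\end{proof}

\subsection{Factors, covers and partial factors}\label{sec:finish}
\begin{proof}[Proof of Theorems~\ref{thm:factor} and~\ref{thm:cover}]
We start with $F_H$ and $C_H$. By Proposition~\ref{prop:local}, $Z_\infty/n\to\phi(\infty)$ in $L^1$. The limit is positive, since the expected number of copies of weight below $\eps$ is $O(\eps^qn)$.

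By Proposition~\ref{prop:tails}, we can choose $\mu=n^{o(1)}$ so that the optimal solution for $\cost_\mu$ covers all vertices with probability $1-O(n^{-3})$. Put $L:=k\mu$ and $\pen(Q):=\mu U_Q$. Let $\mathcal Q$ consist of the solutions with at most $n$ copies that use no edge more than $m_0$ times. Then (A) holds.

For factors these conditions are no restriction. For covers, an optimal solution has at most $n$ copies, all of them $L$-light. Suppose that some edge lies in more than $m_0$ such copies. Then we can pick $j$ of them, none contained in the union of the previous ones, where $j\to\infty$ with $m_0$. Their union has $\beta\le1-(j-1)\delta$. By \eqref{eq:count}, this has probability $O(n^{-3})$ when $m_0$ is a large constant.

In both problems, then, $Y=Z_\infty$ and the optimal solutions can be taken to agree, outside an event of probability $O(n^{-3})$. So (B) and (C) follow from Propositions~\ref{prop:tails} and~\ref{prop:local} with $\mu=\infty$. Both $Y$ and $Z_\infty$ have fourth moment at most $n^{4+o(1)}$, so $\|Y-Z_\infty\|^2=o(n)$. By Proposition~\ref{prop:normal}, $Z_\infty$ is asymptotically normal at scale $\sqrt n$. Dividing by $\kappa$ gives the stated scale.

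Now let $0<\alpha<1$ and $j:=\lceil(1-\alpha)n/k\rceil$. Let $\mathcal Q$ consist of all solutions of the factor problem, and put $\pen(Q):=L(j-|Q|)_+$ for a large constant $L$. By Lemma~\ref{lem:basic}(ii), with probability at least $1-\e^{-n}$ every set of $\alpha n$ vertices spans a copy of weight below $L$. In that case $|Q^*|=j$ and $Y=\kappa F_H(\alpha n,n)$. Both variables are at most $Z_\infty$, so their difference tends to $0$ in $L^2$. Conditions (A) and (B) are immediate. For (C), it is enough to show that $Q^*$ is near-optimal for some fixed $\mu<\infty$.

In a sequence $Q_n$ that is near-optimal for $\mu<\infty$, all but $o(n)$ copies have weight at most $k\mu+1$. So $|Q_n|/n$ can be approximated by statistics $S_h$ with $T=H$. By Proposition~\ref{prop:local}, $U_{Q_n}/n$ converges in $L^1$ to a constant $u(\mu)$ that does not depend on the sequence. If $\mu_i\to\mu$ and $i(n)\to\infty$, however slowly, then the optimal solutions for $\mu_{i(n)}$ are near-optimal for $\mu$. Hence $u$ is continuous. It tends to $1$ as $\mu\to0$, since few copies have weight below $k\mu$. It tends to $0$ as $\mu\to\infty$, by Proposition~\ref{prop:tails}.

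Choose $\mu$ with $u(\mu)=\alpha$. The optimal solution for $\mu$ has $j+o(n)$ copies, so $Y\le Z_\mu-\mu\alpha n+o(n)$, with the error in $L^1$. When $|Q^*|=j$ we also have $Z_\mu\le\cost_\mu(Q^*)\le Y+\mu\alpha n$. Thus $Q^*$ is near-optimal, Proposition~\ref{prop:normal} applies, and $Y/n\to\phi(\mu)-\mu\alpha$ in $L^1$.

The bound $Z_\mu\le\kappa F_H(\alpha n,n)+\mu\alpha n$ holds for every $\mu$. Therefore $f_H(\alpha)=\sup_{0<\mu<\infty}(\phi(\mu)-\mu\alpha)$. This formula also holds for $\alpha=0$, by Proposition~\ref{prop:tails}, and it gives $f_H(1)=0$. A supremum of decreasing affine functions that is finite on $[0,1]$ is continuous, convex and decreasing there.
\end{proof}

\section{Multi-dimensional assignment}\label{sec:assign}
\begin{proof}[Proof of Theorem~\ref{thm:assign}]
Let $r=k$ and let $H$ be a single edge. Put $n:=kN$, so that $\kappa=n^{k-1}$. Then $A_k(N)$ is the minimum weight of an $H$-factor in the complete $k$-partite graph with parts of size $N$. We repeat Section~\ref{sec:proofs} in this host. Every vertex of a small graph is now assigned to a part, and permutations, injections and isomorphisms must respect the parts. The changes are as follows.
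\begin{enumerate}[(i)]
\item In Lemma~\ref{lem:basic}, the bound $\E Z_\infty=O(n)$ is \cite[Corollary~1.8]{FKNP}. Part (ii) holds for sets that meet all parts equally, which is the only case needed.
\item In Section~\ref{sec:tails}, the sets $A$ and $B_i$ have one vertex in each part. The uncovered vertices are equally divided among the parts, so they contain exactly $(U_Q/k)^k$ such sets.
\item In Section~\ref{sec:merge}, each port belongs to a part, and each part has its own bins. We merge the bins one part at a time. Fix the placement in the other parts, and let $G(S)$ be the best value when the set $S$ of ports is granted in the current part. Adding a port raises this function by an amount in $[0,R]$, so Lemma~\ref{lem:merge} applies. After $k$ applications we obtain Corollary~\ref{cor:concave}.
\item In Section~\ref{sec:local}, the Poisson model has mean $RN^k/\kappa$ copies, and the $i$th vertex of each is uniform in part $i$. The numbers of unlabelled vertices in the parts differ by $o(n)$, which changes the value by $o(n)$.
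\item In Section~\ref{sec:normal}, a tree on $t$ vertices has $(1+o(1))(n/k)^t$ embeddings rather than $(1+o(1))n^t$. This only changes constant factors.
\end{enumerate}
It follows that $\kappa A_k(N)$ is asymptotically normal at scale $\sqrt n$, as claimed.
\end{proof}

\end{document}
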